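\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\catc}{\mathcal{C}}
\newcommand{\cati}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\dSS}{\dot{\mathrm{SS}}}
\newcommand{\ssi}{\mathrm{ss}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent{\rm(#1)}}

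\begin{document}

\title[Legendrian spheres and exact Lagrangians]
{Legendrian spheres and exact Lagrangians in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a short proof, by the microlocal theory of sheaves, of the
following theorem.

\begin{maintheorem}
Let $M$ be a connected manifold and let $L\subset T^*M$ be a nonempty compact
exact Lagrangian submanifold without boundary. Then the projection
$\pi\colon L\to M$ is a homotopy equivalence.
\end{maintheorem}

Nothing is assumed about orientations, fundamental groups or the Maslov class.
The connectedness of $L$ and the compactness of $M$ are part of the conclusion.
In the last section we also recover the vanishing of the first two Maslov
classes and the existence of a simple sheaf quantizing $L$.

Under additional hypotheses, Fukaya, Seidel and Smith~\cite{FSS08} and
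Nadler~\cite{N09} showed that $\pi$ is a homology equivalence. The theorem itself
is due to Abouzaid~\cite{A12} and Kragh~\cite{Kr13}, who used Floer theory and
later obtained a simple homotopy equivalence~\cite{AK18}; we do not treat that
refinement. Husin and Kragh~\cite{HK24} have shortened the Floer theoretic proof
of the homology equivalence and of the vanishing of the Maslov class.

The closest work to ours is Guillermou's proof by sheaves,
in~\cite{G12} and in Parts~9--13 of~\cite{G19}. Let $\Lambda$ be a Legendrian
lift of $L$ and let $T_c$ be the Reeb flow. Guillermou starts from the
Kashiwara--Schapira stack of $\Lambda$ and represents its objects by sheaves with
microsupport $\Lambda\cup T_\varepsilon\Lambda$. He then pushes the second copy
away and obtains locally constant sheaves on $M$. Most of the work goes into the
first step, the \emph{doubling}, and into redoing the theory in an orbit category
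so as to allow a nonzero Maslov class. Later treatments of the doubling, such
as~\cite{NS20}, also start from a stack of microlocal sheaves.

\smallskip

We keep the second step and replace the first by an elementary piece of geometry.
Through each point $l$ of $\Lambda\simeq L$ we draw a small Legendrian sphere
$\Sigma_l$, given by an explicit formula, in such a way that \emph{these spheres
are pairwise disjoint}. Their envelope is $\Lambda\cup T_\varepsilon\Lambda$. We
consider the category $\catc$ of sheaves on $L\times M\times\R$ which quantize
this family. Over a small ball of $L$ it is the derived category of abelian
groups. The doubling is now the direct image along $L$, and it is fully faithful
because the spheres are disjoint and unlinked. This gives a fully faithful
functor $\Phi$ from $\catc$ to the locally constant complexes on $M$.

The end of the proof is also shortened. The image of $\Phi$ is a tensor ideal,
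and this forces it to contain $\Z/2$ and $\Z/4$. The preimages of these two
sheaves remove the two obstructions, a shift and a sign, to gluing an object of
rank one in $\catc$. The theorem follows at once.

The microlocal input is the non-characteristic estimates of
\cite[Chapter~5]{KS90} and the quantization of Hamiltonian isotopies
of~\cite{GKS12}. No result of~\cite{G12,G19} is used. The proof of the theorem
needs no $\mu hom$, microlocal stack, cut-off lemma, orbit category,
constructibility or general position argument, and it stays within ordinary
derived categories.

\smallskip

Several ideas are borrowed. The use of two copies of $\Lambda$ is due to Viterbo
and Guillermou (see \cite{V19,G12} and the account in~\cite{NS20}).
The lemmas of \S\ref{sec:families} are forms of Nadler's deformation
argument~\cite{N15} and of Tamarkin's separation theorem~\cite{T08}.
Section~\ref{sec:translation} adapts Guillermou's translation and restriction at
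infinity, and formula~\eqref{eq:exchange} is the device by which he proves
injectivity on $\pi_1$. Forgetting the grading modulo $2$ is a step in
\cite{Kr13,G19,HK24}. The sheaf carried by one small sphere is a lens in the
sense of~\cite{GV24}, related to the linking disks of~\cite{GPS18}. Local models
parametrized by the points of a symplectic or Lagrangian manifold occur
in~\cite{T15,J20}. Testing full faithfulness on pairs of points is the method of
Bondal and Orlov~\cite{BO95}. To our knowledge the disjoint family of spheres,
and its use for the doubling, are new.

\part{Microlocal theory of sheaves}

This part fixes the notations, states the results we quote and proves two lemmas
on morphisms between moving sheaves. We use the quoted results for unbounded
complexes, as is done in~\cite{G19}. This extension rests on~\cite{RS18}; see
also \cite[\S2.2]{AI22}.

\section{Notations}\label{sec:notations}

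Manifolds are smooth and second countable. We write $\Der(Y)$ for the derived
category of sheaves of abelian groups on $Y$, and $\Der(\Z)$ when $Y$ is a point.
Its objects are called sheaves, and all functors are derived. For $S\in\Der(\Z)$
and $Z\subset Y$ locally closed, $S_Z$ is the constant sheaf on $Z$ extended by
zero. An object of $\Der(\Z)$ is the sum of its shifted cohomology groups. By the
K\"unneth formula, $S\otimes S'\simeq\Z$ implies $S\simeq\Z[d]$ for some $d$.

We let $\Loc(Y)\subset\Der(Y)$ be the full subcategory of complexes with locally
constant cohomology. If $Y$ is a contractible manifold, possibly with boundary,
then $S\mapsto S_Y$ is an equivalence $\Der(\Z)\to\Loc(Y)$. Hence, on any
manifold, $\otimes$, $\shom$ and direct sums preserve $\Loc(Y)$ and are computed
there on stalks.

Throughout, $M$ is connected of dimension $n\geq1$ (the case $n=0$ is trivial),
$X=M\times\R$, and $p\colon X\to M$ is the projection. For $F\in\Der(B\times X)$,
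$U\subset B$ and $b\in B$, we write $F|_U$ and $F_b$ for the restrictions to
$U\times X$ and $\{b\}\times X$. For $N\in\Der(B)$ we write $F\otimes N$ for the
tensor product of $F$ with the inverse image of $N$.

\section{Microsupport}\label{sec:microsupport}

The microsupport $\SSi(F)\subset T^*Y$ is defined in \cite[Def.~5.1.2]{KS90}. A
dot, as in $\dSS(F)$ or $\dot T^*Y$, means that the zero section is removed. We
use the following facts from \cite[\S5.1, \S5.4, Ex.~V.7]{KS90}.

\begin{itemize}
\item[(a)] The sheaves with microsupport in a given closed conic set form a
triangulated subcategory, stable by direct sums. We have $\dSS(F)=\emptyset$ if
and only if $F\in\Loc(Y)$. If $B$ is a ball and the covectors of
$\SSi(F)\subset T^*(B\times Y)$ vanish along $B$, then $F$ is the inverse image
of a sheaf on $Y$.
\item[(b)] If $f$ is proper on the support of $F$, each covector of $\SSi(f_*F)$
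pulls back, at some point of its fiber, to a covector of $\SSi(F)$.
\item[(c)] Suppose that $f$ pulls back no covector of $\dSS(F)$ to zero. Then
$\SSi(f^{-1}F)$ is contained in the pull-back of $\SSi(F)$, and
$f^!F\simeq f^{-1}F\otimes f^!\Z$.
\item[(d)] If $\dSS(F)\cap-\dSS(G)=\emptyset$, then
$\SSi(F\otimes G)\subset\SSi(F)+\SSi(G)$. If $\dSS(F)\cap\dSS(G)=\emptyset$, then
$\SSi(\shom(F,G))\subset\SSi(G)-\SSi(F)$.
\item[(e)] Let $(t;\tau)$ be the coordinates on $T^*\R$ and let $F\in\Der(\R)$
satisfy $\SSi(F)\subset\{\tau\geq0\}$. Then each stalk is the limit from the
right, that is, $F_t\simeq(\Gamma_{]t,+\infty[}F)_t$. If $F$ has compact support,
then $\Gamma(\R;F)\simeq0$.
\end{itemize}

We identify $J(Y)=T^*Y\times\R$ with $\{\tau=1\}\subset T^*(Y\times\R)$. Its
contact form is $dt+\alpha_Y$, where $\alpha_Y$ is the Liouville form. The
translation $t\mapsto t+c$, acting on points or on sheaves, is denoted by $T_c$.

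\begin{definition}
A sheaf $F\in\Der(Y\times\R)$ is \emph{positive} if $\dSS(F)\subset\{\tau>0\}$.
We then set $\ssi(F)=\SSi(F)\cap J(Y)$. For $\Xi\subset J(Y)$, we let $\Der_\Xi$
be the full subcategory of positive sheaves $F$ which satisfy $\ssi(F)\subset\Xi$
and vanish for $|t|$ large.
\end{definition}

For example $\Z_{\{t\geq c\}}$ and $\Z_{\{t<c\}}$ are positive. By~(c),
positivity is preserved by restriction to $Y'\times\R$, for a submanifold $Y'$ of
$Y$. If $\Xi$ lies over $C\times[a,b]$, with $C\subset Y$ closed, then
\begin{equation}\label{eq:support}
\operatorname{supp}(F)\subset C\times[a,b]\qquad\text{for all }F\in\Der_\Xi.
\end{equation}
Indeed $F$ is locally constant outside this set, and any point outside it lies on
a vertical half-line which avoids it.

\section{Hamiltonian isotopies}\label{sec:isotopies}

Let $I\supset[0,1]$ be an open interval. Let $(\psi_s)_{s\in I}$ be a homogeneous
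Hamiltonian isotopy of $\dot T^*X$, with $\psi_0=\id$, generated by functions
$h_s$ homogeneous of degree~$1$. For $K\in\Der(X\times X)$ we set
$K\circ G=\mathrm{pr}_{1!}(K\otimes\mathrm{pr}_2^{-1}G)$.

\begin{theorem}[{\cite[Prop.~3.2, Thm.~3.7, Prop.~3.12]{GKS12}}]\label{thm:GKS}
{\rm(i)} There is a locally bounded $K\in\Der(X\times X)$ such that
$\dSS(K)\subset\{(\psi_1(\zeta),-\zeta);\ \zeta\in\dot T^*X\}$ and both
projections to $X$ are proper on its support. It has an inverse for the
composition of kernels, with the same properties relative to $\psi_1^{-1}$.

\step{ii} Let $C\subset\dot T^*X$ be closed and conic. Let $\mathcal{E}_C$ be
the category of sheaves $F$ on $X\times I$ with
\[
\dSS(F)\subset\{(\psi_s(\zeta),(s;-h_s(\psi_s(\zeta))));\ \zeta\in C,\ s\in I\}.
\]
The restriction $i_s^{-1}$ to $X\times\{s\}$ is an equivalence from
$\mathcal{E}_C$ to the category of sheaves $G$ with $\dSS(G)\subset\psi_s(C)$,
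and $i_1^{-1}F\simeq K\circ i_0^{-1}F$ naturally in $F\in\mathcal{E}_C$.
\end{theorem}

For any manifold $U$, the functor $K\circ-$ is also an autoequivalence of
$\Der(U\times X)$. It commutes with sums, with restriction to open subsets of
$U$, and with $-\otimes S$ for $S\in\Der(\Z)$. Suppose that $\psi_1$ preserves
$\{\tau>0\}$. Then, by (b)--(d), this functor and its inverse preserve the
positive sheaves supported in the product of $U$ and a compact set, and
$K\circ-$ moves their microsupports by $\id_{T^*U}\times\psi_1$.

The category $\mathcal{E}_C$ is stable by tensor product with locally constant
sheaves, and restrictions commute with tensor products. Hence~(ii) gives a
natural isomorphism
\begin{equation}\label{eq:Klinear}
K\circ(G\otimes p^{-1}V)\simeq(K\circ G)\otimes p^{-1}V,
\qquad G\in\Der(X),\ V\in\Loc(M).
\end{equation}

\section{Morphisms in families}\label{sec:families}

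\begin{lemma}\label{lem:family}
Let $F,G\in\Der(B\times X)$ be positive, with $\ssi(F)\cap\ssi(G)=\emptyset$.
We assume that $p_B\colon B\times X\to B$ is proper on the support of $F$ and we
set $H=p_{B*}\shom(F,G)$.
\begin{itemize}
\item[(i)] For the inclusion $i_b$ of a point $b\in B$ we have
$i_b^!H\simeq\RHom(F_b,G_b)[-\dim B]$.
\item[(ii)] Each covector of $\dSS(H)$ over $b$ is a positive multiple of
$\beta'-\beta$, where $\beta,\beta'\in T_b^*B$ satisfy $(\beta,z)\in\ssi(F)$ and
$(\beta',z)\in\ssi(G)$ for a common $z\in J(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $i$ be the inclusion of $\{b\}\times X$. Base change gives
$i_b^!H\simeq\RHom(i^{-1}F,i^!G)$, and $i^!G\simeq G_b[-\dim B]$ by~(c).

\step{ii} By (d) and (b) such a covector is $\beta'-\beta$, with
$(\beta,\zeta)\in\SSi(F)$ and $(\beta',\zeta)\in\SSi(G)$ for some
$\zeta\in T^*X$. One of $\beta,\beta'$ is nonzero, so positivity gives
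$\tau(\zeta)>0$. We divide by $\tau(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:translate}
Let $F,G\in\Der(X)$ be positive, with compact supports.
\begin{itemize}
\item[(i)] If $\ssi(F)\cap T_c\,\ssi(G)=\emptyset$ for $0<c\leq a$, then
$\RHom(F,G)\simeq\RHom(F,T_aG)$.
\item[(ii)] For $E\in\Der(M)$ we have
$\RHom(p^{-1}E,F)\simeq\RHom(F,p^{-1}E)\simeq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We apply Lemma~\ref{lem:family} with $B=\R$ to the inverse images of $F$ by
$(c,x,t)\mapsto(x,t)$ and of $G$ by $(c,x,t)\mapsto(x,t-c)$. The component along
$B$ is $\beta=0$ for the first sheaf and $\beta'=-1$ for the second, so the
hypothesis holds. We find that $\dSS(H)$ contains only negative covectors, and
none over $]0,a]$. The first property gives
$(\Gamma_{[0,+\infty[}H)_0\simeq0$, by the definition of the microsupport. The
second says that $H$ is constant near $]0,a]$. Therefore
\[
i_0^!H\simeq(\Gamma_{]0,+\infty[}H)_0[-1]\simeq H_a[-1]\simeq i_a^!H ,
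\]
and we conclude by Lemma~\ref{lem:family}~(i).

\step{ii} By (e), applied on the fibers of $p$, we have $p_*F\simeq p_!F\simeq0$.
The claim follows by adjunction, since $p^{-1}E\simeq p^!E[-1]$.
\end{proof}

\part{Quantization}

From now on $L\subset T^*M$ is as in the theorem. We write $\alpha_M|_L=df$ and
\[
\Lambda=\{(l,-f(l));\ l\in L\}\subset J(M),\qquad
\Lambda_u=\Lambda\cup T_u\Lambda .
\]
Since $L$ is embedded, the sets $T_c\Lambda$, $c\in\R$, are pairwise disjoint.
After dilating the fibers of $T^*M$ and adding a constant to $f$, we have
$\Lambda\subset\{0<t<1\}$. In this part we define a category $\catc$ and fully
faithful functors
\[
\catc\longrightarrow\Der_{\Lambda_\varepsilon}\longrightarrow\Der_{\Lambda_5}
\longrightarrow\Loc(M).
\]

\section{A family of disjoint spheres}\label{sec:spheres}

Weinstein's neighborhood theorem extends the inclusion of $L$ to a symplectic
embedding $w_0\colon\Omega\to T^*M$ of an open disk bundle $\Omega\subset T^*L$.
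The closed form $w_0^*\alpha_M-\alpha_L$ is the differential of an extension
$\tilde f$ of $f$. Hence
\[
w\colon\Omega\times\R\to J(M),\qquad w(z,t)=(w_0(z),t-\tilde f(z)),
\]
is an embedding which preserves the contact forms, commutes with $T_c$ and maps
$L\times\{0\}$ onto $\Lambda$. Locally it comes from an isotopy:

\begin{lemma}\label{lem:chart}
For each $l\in L$ there are a neighborhood $U'$ of $l$, an open embedding
$e\colon U'\times\R\to X$ of the form $e(y,t)=(\kappa(y),t+c)$, a homogeneous
Hamiltonian isotopy $\psi$ of $\dot T^*X$ preserving $\tau$, and a neighborhood
$\Omega'\subset\Omega$ of $l$ in $T^*U'$, such that $w=\psi_1\circ e_*$ on
$\Omega'\times\R$. Here $e_*$ is the cotangent lift of $e$.
\end{lemma}
\begin{proof}
Let $\kappa$ be any open embedding of a neighborhood of $l$ into $M$. We claim
that the symplectic germ $\gamma=w_0\circ\kappa_*^{-1}$ is the germ of the time
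one map of a compactly supported Hamiltonian $k_s$ on $T^*M$. Such maps act
transitively, so we may assume that $\gamma$ fixes the origin of a Darboux chart.
The germs $z\mapsto\gamma(sz)/s$ join $\gamma$ to its differential, which is
joined to the identity in the linear symplectic group. Cutting off a Hamiltonian
of this path proves the claim.

Let $\psi$ be generated by the function equal to $\tau k_s(x;\xi/\tau)$ for
$\tau>0$ and to $0$ for $\tau\leq0$. On $\Omega'\times\R$, with $\Omega'$ small
and connected, $w$ and $\psi_1\circ e_*$ preserve the contact forms and lift the
same map $w_0$. They thus differ by a constant translation, which we absorb
in~$c$.
\end{proof}

We choose a Riemannian metric on $L$, with distance $\rho$ (infinite between
distinct components). Let $r>0$ be small, with $3r$ less than the convexity and
injectivity radii. We choose a smooth function $\theta$ on $[0,+\infty[$ such
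that
\[
0<\theta'\leq1,\qquad \theta(s)>s\ \text{ for }s<r^2,\qquad
\theta(s)=s\ \text{ for }s\geq r^2 ,
\]
and we set $\varepsilon=\theta(0)$. Near the diagonal of $L\times L$ we define
\[
g_0(l,y)=\rho(l,y)^2,\qquad g_1(l,y)=\theta(\rho(l,y)^2).
\]
Let $\Sigma^0\subset T^*L\times J(L)$ be the set of points
\[
\bigl((l;-d_lg_i),\ (y;-d_yg_i),\ g_i(l,y)\bigr),
\qquad \rho(l,y)\leq r,\quad i=0,1 .
\]
On this set $|d_yg_i|\leq2r$ and $0\leq g_i\leq r^2$. We can thus define the
compact set
\[
\Sigma=(\id\times w)(\Sigma^0)\ \subset\ T^*L\times J(M)=J(L\times M).
\]
We let $\Sigma_l\subset J(M)$ be the projection of the part of $\Sigma$ lying
over $l\in L$. It is a sphere made of two Legendrian disks with a common
boundary, and it need not be smooth along this boundary. Seen in $J(L)$, its
front bounds the lens between the two bowls $t=g_0(l,\cdot)$ and
$t=g_1(l,\cdot)$.

When $r\to0$, the sphere $\Sigma_l$ shrinks to the point of $\Lambda$ over $l$,
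uniformly in~$l$. We fix $r$ so small that the following conditions hold.
\begin{itemize}
\item[(r1)] Each set $\{(y;\eta);\ \rho(l,y)\leq2r,\ |\eta|\leq2r\}$, $l\in L$,
is contained in a neighborhood $\Omega'$ given by Lemma~\ref{lem:chart}.
\item[(r2)] The image of $\Sigma$ in $L\times M$ lies in an open neighborhood
$\mathcal{T}$ of the graph of $\pi$ such that $\mathcal{T}\to L$ is a bundle of
balls.
\end{itemize}

\begin{lemma}\label{lem:disjoint}
{\rm(i)} If $l\neq l'$, then $\Sigma_l\cap\Sigma_{l'}=\emptyset$.

\step{ii} If $\rho(l,l')>2r$, then $\Sigma_l\cap T_c\Sigma_{l'}=\emptyset$ for
all $c\in\R$.

\step{iii} If $((l;0),z)\in\Sigma$, then $z\in\Lambda_\varepsilon$.
\end{lemma}
\begin{proof}
Since $w$ is injective and commutes with $T_c$, we can work in $J(L)$.

\step{i} Suppose that $g_i(l,\cdot)$ and $g_j(l',\cdot)$ have the same value and
the same gradient at $y$. We write $l=\exp_y v$ and $l'=\exp_y v'$, with
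$|v|,|v'|\leq r$. The gradient of $\rho(l,\cdot)^2$ at $y$ is $-2v$. If $i=j$,
the values give $|v|=|v'|$ and then the gradients give $v=v'$. If $i=0$ and
$j=1$, we have
\[
|v|^2=\theta(|v'|^2)\geq|v'|^2,\qquad v=\theta'(|v'|^2)\,v' .
\]
Since $0<\theta'\leq1$, this again forces $v=v'$. Hence $l=l'$.

\step{ii} The two spheres lie over disjoint closed balls of $L$.

\step{iii} The covector $d_lg_i$ vanishes only for $y=l$. There $d_yg_i=0$, and
$g_i$ is $0$ or $\varepsilon$.
\end{proof}

\section{Sheaves associated with the family}\label{sec:local}

\begin{definition}
For $U\subset L$ open, let $\Sigma|_U$ be the part of $\Sigma$ over $U$. We set
$\catc(U)=\Der_{\Sigma|_U}\subset\Der(U\times X)$ and $\catc=\catc(L)$.
\end{definition}

By (a), (d) and~\eqref{eq:support}, $\catc(U)$ is a triangulated subcategory,
stable by sums and by $-\otimes N$ for $N\in\Loc(U)$. We cover $L$ by finitely
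many open balls $U_i$ of radius $r$. Their nonempty intersections $U_{ij}$,
$U_{ijk}$ are contractible.

\begin{proposition}\label{prop:local}
There are objects $W_i\in\catc(U_i)$ such that, for any contractible open subset
$U\subset U_i$, the functor $\Der(\Z)\to\catc(U)$, $S\mapsto W_i|_U\otimes S$, is
an equivalence.
\end{proposition}
\begin{proof}
(i) Let $e$ and $\psi$ be given by (r1) at the center of $U_i$, and let $K_i$ be
the kernel associated with $\psi$. We regard $U'\times\R$ as an open subset of
$X$ through $e$. By \S\ref{sec:isotopies}, $K_i\circ-$ is an equivalence from
$\Der_{\Sigma^0|_U}\subset\Der(U\times X)$ to $\catc(U)$. We set
\[
Z(U)=\{(l,y,t);\ l\in U,\ g_0(l,y)\leq t<g_1(l,y)\},\qquad
W_i=K_i\circ\Z_{Z(U_i)} .
\]
We write $Z=Z(U)$. It remains to see that $S\mapsto S_Z$ is an equivalence
$\Der(\Z)\to\Der_{\Sigma^0|_U}$.

\step{ii} Near $\overline Z$ we have the triangle
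$S_Z\to S_{\{t\geq g_0\}}\to S_{\{t\geq g_1\}}\xrightarrow{+1}$, which shows
that $S_Z\in\Der_{\Sigma^0|_U}$. The set $Z$ is a bundle over $U$ with fiber
$\R^n\times[0,1[$, hence a contractible manifold with boundary. Extension by zero
is fully faithful, and therefore so is $S\mapsto S_Z$.

\step{iii} Let $F\in\Der_{\Sigma^0|_U}$. It is locally constant outside the
boundary of $Z$ in $U\times X$ and it vanishes for $|t|$ large, so it vanishes
outside $\overline Z$. By~(e), applied on vertical lines, its stalks vanish
outside $Z$. Hence $F$ is the extension by zero of $F|_Z$. Near a point of $Z$
where $t=g_0$, the sheaf $F$ is an inverse image by the function $t-g_0$,
by~(a). By~(e) again it is constant on $\{t\geq g_0\}$ near this point. Thus
$F|_Z$ is locally constant, hence constant.
\end{proof}

\section{The doubled Legendrian}\label{sec:double}

Let $q\colon L\times X\to X$ be the projection. It is proper. By~(b) and
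Lemma~\ref{lem:disjoint}~(iii), $q_*$ maps $\catc$ to
$\Der_{\Lambda_\varepsilon}$.

\begin{theorem}\label{thm:double}
The functor $q_*\colon\catc\to\Der_{\Lambda_\varepsilon}$ is fully faithful.
\end{theorem}
\begin{proof}
(i) Let $F,F'\in\catc$. The map from $\Hom(F,F')$ to
$\Hom(q_*F,q_*F')=\Hom(q^{-1}q_*F,F')$ is composition with the counit
$q^{-1}q_*F\to F$. Let $q_1,q_2\colon L\times L\times X\to L\times X$ be the
projections, and let $B\subset L\times L$ be the complement of the diagonal. By
base change $q^{-1}q_*F\simeq q_{2!}q_1^{-1}F$, and the counit is the restriction
to the diagonal. Its cone is therefore $q_{2!}((q_1^{-1}F)\otimes\Z_B)[1]$. So we
have to prove the vanishing of
\[
\RHom\bigl(q_{2!}((q_1^{-1}F)\otimes\Z_B),F'\bigr)\simeq\Gamma(B;H),
\]
where $H=p_{B*}\shom((q_1^{-1}F)|_B,(q_2^!F')|_B)$. We show that $H\simeq0$.

\step{ii} Over $(l,l')\in B$, the components in $J(M)$ of $\ssi(q_1^{-1}F)$ and
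$\ssi(q_2^!F')$ lie in $\Sigma_l$ and $\Sigma_{l'}$. These sets are disjoint.
By Lemma~\ref{lem:family}, $H$ is locally constant, and its stalk at $(l,l')$ is
$\RHom(F_l,F'_{l'})$ up to a shift.

\step{iii} Suppose that $\rho(l,l')>2r$. We have $\ssi(F_l)\subset\Sigma_l$ and
$\ssi(F'_{l'})\subset\Sigma_{l'}$ by~(c). Lemmas~\ref{lem:disjoint}~(ii)
and~\ref{lem:translate}~(i) give
$\RHom(F_l,F'_{l'})\simeq\RHom(F_l,T_aF'_{l'})$ for all $a>0$. For large $a$ the
supports are disjoint, so this stalk of $H$ is zero. Every component of $B$
contains such a pair: if $0<\rho(l,l')\leq2r$, we move $l'$ away from $l$ along
the geodesic which joins them. Hence $H\simeq0$.
\end{proof}

\section{Translation and restriction to a slice}\label{sec:translation}

We now move $T_\varepsilon\Lambda$ up to $T_5\Lambda$. Let $\chi_s$ be a smooth
family of functions on $J(M)$, supported in a fixed compact set, equal to $0$
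near $\Lambda$ and to $1$ near $T_{\varepsilon+s(5-\varepsilon)}\Lambda$. We
extend $(5-\varepsilon)\chi_s$ to $\{\tau>0\}$ as a function homogeneous of
degree $1$, and then to $\dot T^*X$ by zero. Its flow carries the cone over
$\Lambda_\varepsilon$ to the cone over $\Lambda_5$. The associated kernel $K$
thus gives an equivalence
$K\circ-\colon\Der_{\Lambda_\varepsilon}\to\Der_{\Lambda_5}$.

An object $G$ of $\Der_{\Lambda_5}$ has compact support in $\{0<t<6\}$. Near
$\{1\leq t\leq5\}$ it is locally constant, hence isomorphic to $p^{-1}E$, where
$E=G|_{\{t=3\}}\in\Loc(M)$.

\begin{proposition}\label{prop:slice}
The functor $\Der_{\Lambda_5}\to\Loc(M)$, $G\mapsto G|_{\{t=3\}}$, is fully
faithful.
\end{proposition}
\begin{proof}
Let $G,G'\in\Der_{\Lambda_5}$ have restrictions $E,E'$. We have
$\RHom(E,E')\simeq\RHom(G,G'_{\{t=3\}})$. By excision it is enough to show that
$\RHom(G,G'_{\{t<3\}})$ and $\RHom(G,G'_{\{t>3\}})$ vanish. Since $G'$ is locally
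constant near $t=3$, we have $G'_{\{t>3\}}\simeq\Gamma_{\{t\geq3\}}G'$, so the
second complex is $\RHom(G_{\{t\geq3\}},G')$.

The sheaves $G'_{\{t<3\}}$ and $G_{\{t\geq3\}}$ are positive and compactly
supported, with
\[
\ssi(G'_{\{t<3\}})\subset\Lambda\cup\{t=3\},\qquad
\ssi(G_{\{t\geq3\}})\subset\{t=3\}\cup T_5\Lambda .
\]
The translates of $\Lambda$ are pairwise disjoint, so
Lemma~\ref{lem:translate}~(i) applies to both complexes with $a=1$. It gives
\begin{align*}
\RHom(G,G'_{\{t<3\}})&\simeq\RHom(G,T_1(G'_{\{t<3\}}))
 \simeq\RHom(p^{-1}E,T_1(G'_{\{t<3\}})),\\
\RHom(G_{\{t\geq3\}},G')&\simeq\RHom(G_{\{t\geq3\}},T_1G')
 \simeq\RHom(G_{\{t\geq3\}},p^{-1}E').
\end{align*}
For the isomorphisms on the right we used that $T_1(G'_{\{t<3\}})$ is supported
in $\{1\leq t\leq4\}$, and $G_{\{t\geq3\}}$ in $\{3\leq t\leq6\}$. Both right
hand sides vanish by Lemma~\ref{lem:translate}~(ii).
\end{proof}

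\begin{theorem}\label{thm:Phi}
The triangulated functor
\[
\Phi\colon\catc\to\Loc(M),\qquad \Phi(F)=(K\circ q_*F)|_{\{t=3\}},
\]
is fully faithful and commutes with sums. For $F\in\catc$ and $V\in\Loc(M)$ there
is a natural isomorphism $\Phi(F\otimes\pi^{-1}V)\simeq\Phi(F)\otimes V$.
\end{theorem}
\begin{proof}
Each of the three functors composing $\Phi$ is fully faithful and commutes with
sums. By (r2) and~\eqref{eq:support}, $F$ is supported in $\mathcal{T}\times\R$.
A locally constant sheaf on $\mathcal{T}$ is naturally the inverse image, by
$\mathcal{T}\to L$, of its restriction to the graph of $\pi$. Applying this to
the inverse image of $V$ by $\mathcal{T}\to M$, we get
$F\otimes\pi^{-1}V\simeq F\otimes q^{-1}p^{-1}V$. The last assertion now follows
from the projection formula and~\eqref{eq:Klinear}.
\end{proof}

In particular, for $F,F'\in\catc$ we have
\begin{equation}\label{eq:exchange}
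F\otimes\pi^{-1}\Phi(F')\simeq F'\otimes\pi^{-1}\Phi(F),
\end{equation}
because $\Phi$ maps both sides to $\Phi(F)\otimes\Phi(F')$.

\part{Topology of exact Lagrangian submanifolds}

We do not yet know that $\catc$ is nonzero. By Proposition~\ref{prop:local} we
have $W_i\simeq W_j\otimes S$ and $W_j\simeq W_i\otimes S'$ over $U_{ij}$, with
$S\otimes S'\simeq\Z$. Hence
\[
W_i|_{U_{ij}}\simeq W_j|_{U_{ij}}[d_{ij}]
\]
for a unique integer $d_{ij}$, and this isomorphism is unique up to sign. The
$d_{ij}$ form a \v Cech cocycle. In this part we use $\Phi$ to remove first the
shifts and then the signs. We can then glue the $W_i$ and deduce the theorem.

\section{The image of \texorpdfstring{$\Phi$}{Phi}}

Let $\cati\subset\Loc(M)$ be the essential image of $\Phi$. By
Theorem~\ref{thm:Phi} it is stable by shifts, cones, sums and tensor products
with arbitrary objects of $\Loc(M)$. The next proof is the usual construction of
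an Adams tower.

\begin{proposition}\label{prop:image}
Let $k$ be a prime field. If $F\otimes k\not\simeq0$ for some $F\in\catc$, then
$k_M\in\cati$.
\end{proposition}
\begin{proof}
(i) We set $E=\Phi(F)$ and fix $x\in M$. Let us call $V\in\Loc(M)$ \emph{good} if
$V_x$ is a direct summand of $E_x\otimes S$ for some $S\in\Der(\Z)$. We have
$E\otimes k\simeq\Phi(F\otimes k)\not\simeq0$ and $M$ is connected, so
$E_x\otimes k$ is a nonzero sum of shifts of $k$. Hence $k_M$ is good.

For a good $V$ we complete the evaluation map to a triangle
\[
E\otimes\shom(E,V)\to V\xrightarrow{\ u\ }V'\xrightarrow{+1}.
\]
At $x$ the evaluation map has a section. This follows from the adjunction if
$V_x=E_x\otimes S$, and the property passes to summands. Hence $V'$ is good and
$u_x=0$. By local constancy $u$ is zero on all cohomology sheaves. Moreover the
cone of $u$ belongs to $\cati$.

\step{ii} Iterating from $V_0=k_M$, we obtain morphisms
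$u_m\colon V_m\to V_{m+1}$, $m\geq0$, which are zero in cohomology and have cones
in $\cati$. Let $g\colon\bigoplus_mV_0\to\bigoplus_mV_m$ be the sum of the
composites $V_0\to V_m$. Its cone is in $\cati$. We have $ga=bg$, where
$a=\id-\mathrm{shift}$ acts on $\bigoplus_mV_0$ and $b=\id-\bigoplus_mu_m$ acts
on $\bigoplus_mV_m$. The morphism $b$ is the identity in cohomology, so it is
invertible. Hence the cone of $ga$ is in $\cati$. By the octahedral axiom so is
the cone of $a$, which is $V_0$.
\end{proof}

\section{Vanishing of the first obstruction class}

We need a standard gluing lemma (compare \cite[Thm.~3.2.4]{BBD82}).

\begin{lemma}\label{lem:glue}
Let $(Y_i)$ be a finite or countable open cover of a manifold $Y$. Let
$F_i\in\Der(Y_i\times X)$ satisfy $\Hom(F_i|_U,F_i|_U[m])=0$ for all $m<0$ and
all contractible open subsets $U\subset Y_i$.
\begin{itemize}
\item[(i)] If $F$ and $F'$ are defined over an open subset of $Y$ and are
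isomorphic to $F_i$ over its intersection with $Y_i$, for all $i$, then
$U\mapsto\Hom(F|_U,F'|_U)$ is a sheaf.
\item[(ii)] If there are isomorphisms $g_{ij}\colon F_j\to F_i$ over
$Y_i\cap Y_j$ with $g_{ij}g_{jk}=g_{ik}$, then there is $F\in\Der(Y\times X)$
such that $F|_{Y_i}\simeq F_i$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The direct image $H$ of $\shom(F,F')$ along $X$ has no cohomology sheaves in
negative degrees. Hence $\Hom(F|_U,F'|_U)=H^0(U;H)$ is the group of sections of
the sheaf $H^0H$ over $U$.

\step{ii} Suppose that $F$ is built over $Y'=Y_1\cup\dots\cup Y_{m-1}$, together
with isomorphisms $a_i\colon F|_{Y_i}\to F_i$ such that $a_i=g_{ij}a_j$. By~(i)
the morphisms $g_{mi}a_i$ patch to an isomorphism $b\colon F\to F_m$ over
$Y'\cap Y_m$. We extend all sheaves by zero and take the cone of
$(\id,-b)\colon F\otimes\Z_{Y'\cap Y_m}\to F\oplus F_m$. This cone is identified
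with $F$ over $Y'$ and with $F_m$ over $Y_m$, and the two identifications differ
by $b$. So the induction proceeds. For an infinite cover we take the homotopy
colimit of the successive sheaves, extended by zero.
\end{proof}

\begin{proposition}\label{prop:first}
There is $Q\in\catc$ with $\Phi(Q)\simeq(\Z/2)_M$. For each $i$, the sheaf
$Q|_{U_i}$ is a shift of $W_i\otimes\Z/2$.
\end{proposition}
\begin{proof}
(i) We first build a periodic object. Let $\widetilde L\to L$ be the covering
obtained from the sets $U_i\times\Z$ by identifying $(l,m)\in U_i\times\Z$ with
$(l,m+d_{ij})\in U_j\times\Z$. Over the sheet $U_i\times\{m\}$ we put the sheaf
$W_i\otimes(\Z/2)[m]$. These sheaves are isomorphic on the overlaps. By
Proposition~\ref{prop:local}, over contractible open sets they have no negative
self-extensions and no automorphism other than the identity. The cocycle
condition is thus automatic, and Lemma~\ref{lem:glue}~(ii) gives a sheaf
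$\widetilde A$ on $\widetilde L\times X$.

By Lemma~\ref{lem:glue}~(i) we have $2\,\id_{\widetilde A}=0$. By the same lemma
and the uniqueness of the local isomorphisms, the inverse image of $\widetilde A$
by the deck transformation $m\mapsto m+1$ is $\widetilde A[1]$. Let $A$ be the
direct image with proper supports of $\widetilde A$ on $L\times X$. Then
$A\in\catc$ and
\[
A|_{U_i}\simeq W_i\otimes\bigoplus_{m\in\Z}(\Z/2)[m],\qquad A\simeq A[1],\qquad
2\,\id_A=0 .
\]

\step{ii} Since $A\otimes\Z/2\not\simeq0$, Proposition~\ref{prop:image} gives
$Q$. We have $2\,\id_Q=0$ because $\Phi$ is faithful. We write
$Q|_{U_i}\simeq W_i\otimes S$, and we let $R$ be a stalk of $\Phi(A)$. Both $S$
and $R$ are sums of shifts of $\Z/2$, and $R\simeq R[1]$. Let $a$ be the total
number of summands of $S$ and $b$ the number of summands of $R$ in each degree; a
priori these are cardinals. Formula~\eqref{eq:exchange} for $Q$ and $A$,
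restricted to $U_i$, gives
\[
S\otimes R\simeq\bigoplus_{m\in\Z}(\Z/2\otimes\Z/2)[m].
\]
The derived tensor product $\Z/2\otimes\Z/2$ is $\Z/2\oplus(\Z/2)[1]$. Comparing
dimensions in degree $0$, we find $2ab=2$. Hence $a=1$.
\end{proof}

We now shift each $W_i$ so that $Q|_{U_i}\simeq W_i\otimes\Z/2$. Then all the
$d_{ij}$ are zero.

\section{Vanishing of the second obstruction class}

The signs are detected modulo $4$.

\begin{proposition}\label{prop:second}
There is $W\in\catc$ such that $W|_{U_i}\simeq W_i$ for all $i$.
\end{proposition}
\begin{proof}
(i) The group $\Z/4$ is an extension of $\Z/2$ by itself. Since $\Phi$ is fully
faithful, there is a triangle $Q\to Q'\to Q\xrightarrow{+1}$ in $\catc$ with
$\Phi(Q')\simeq(\Z/4)_M$. We write $Q'|_{U_i}\simeq W_i\otimes S$. The triangle
shows that $S$ is a group of order $4$ placed in degree $0$.
By~\eqref{eq:exchange} we have $Q'\otimes\Z/2\simeq Q\otimes\Z/4$, so that
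$S/2S\simeq\Z/2$. Hence $S\simeq\Z/4$.

\step{ii} We choose isomorphisms $Q'|_{U_i}\simeq W_i\otimes\Z/4$. They give a
cocycle of isomorphisms $W_j\otimes\Z/4\to W_i\otimes\Z/4$ over the $U_{ij}$. Over
$U_{ij}$ or $U_{ijk}$ we have $W_j\simeq W_i$, and Proposition~\ref{prop:local}
identifies the reduction map
\[
\operatorname{Iso}(W_j,W_i)\to\operatorname{Iso}(W_j\otimes\Z/4,W_i\otimes\Z/4)
\]
with $\Z^\times\to(\Z/4)^\times$. This map is bijective. So our cocycle lifts to
a cocycle of isomorphisms $W_j\to W_i$, and Lemma~\ref{lem:glue} gives $W$.
\end{proof}

\section{Homotopy equivalence}

\begin{theorem}\label{thm:equivalence}
{\rm(i)} There is $P\in\catc$ with $\Phi(P)\simeq\Z_M$. For each $i$, the sheaf
$P|_{U_i}$ is a shift of $W_i$.

\step{ii} The functor $\pi^{-1}\colon\Loc(M)\to\Loc(L)$ is an equivalence.
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{prop:image}, applied to $W$, the category $\cati$
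contains $k_M$ for every prime field $k$. Taking extensions, it contains
$(\Z/m)_M$ for all $m\geq1$. Taking a homotopy colimit, it contains $(\Q/\Z)_M$.
Since it also contains $\Q_M$, it contains $\Z_M$. This gives $P$.

By~\eqref{eq:exchange} we have $P\otimes\pi^{-1}\Phi(W)\simeq W$. If we write
$P|_{U_i}\simeq W_i\otimes S$, it follows that $S\otimes\Phi(W)_x\simeq\Z$ for
$x\in M$. Hence $S$ is a shift of $\Z$.

\step{ii} Let $N,N'\in\Loc(L)$ and let $p_L\colon L\times X\to L$ be the
projection. By~(i) and Proposition~\ref{prop:local}, the natural morphism
\[
\shom(N,N')\to p_{L*}\shom(P\otimes N,P\otimes N')
\]
induces an isomorphism on the sections over any small ball. It is therefore an
isomorphism, and $N\mapsto P\otimes N$ is fully faithful. Hence
$\Psi\colon\Loc(L)\to\Loc(M)$, $N\mapsto\Phi(P\otimes N)$, is fully faithful. By
Theorem~\ref{thm:Phi} we have $\Psi\circ\pi^{-1}\simeq\id$. So $\Psi$ is an
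equivalence, with inverse $\pi^{-1}$.
\end{proof}

\begin{corollary}
The projection $\pi\colon L\to M$ is a homotopy equivalence.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:equivalence}~(ii), every local system on $L$ is the inverse
image of a local system on $M$, and $\pi^*\colon H^*(M;V)\to H^*(L;\pi^{-1}V)$ is
bijective for every local system $V$ on $M$. Taking $V=\Z$ shows that $L$ is
connected. The regular representation of $\pi_1(L)$ comes from $\pi_1(M)$, so
$\pi_1(L)\to\pi_1(M)$ is injective. In $V=\Z[\pi_1(M)/\pi_1(L)]$ the trivial
coset is fixed by $\pi_1(L)$, hence by $\pi_1(M)$. So this map is also
surjective.

Finally let $V$ be the direct image of $\Q/\Z$ from the universal cover of $M$.
We find that the map between the universal covers is bijective on cohomology
with coefficients in $\Q/\Z$, hence on integral homology. The theorems of
Hurewicz and Whitehead complete the proof.
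\end{proof}

\section{The simple sheaf and the Maslov classes}

The main theorem is now proved. We add two consequences which are also among the
results of~\cite{G19}. Only here do we use the simple sheaves of
\cite[\S7.5]{KS90}.

\begin{corollary}
{\rm(i)} There is a bounded positive sheaf $F$ on $X$ with $\ssi(F)=\Lambda$
which is simple along $\dSS(F)$, zero for $t\ll0$ and equal to $\Z$ for $t\gg0$.

\step{ii} The first two obstructions to a null-homotopy of the stable Gauss map
$L\to U/O$ vanish. These are the Maslov class in $H^1(L;\Z)$ and a class in
$H^2(L;\Z/2)$.
\end{corollary}
\begin{proof}
(i) Let $F$ be the inverse image of $K\circ q_*P$ by a diffeomorphism from $\R$
onto $]-\infty,4[$ which is the identity for $t\leq3$. It is bounded, it has the
required values for $|t|$ large, and $\ssi(F)\subset\Lambda$. It remains to prove
simplicity at each point of $\Lambda$.

The kernels of Theorem~\ref{thm:GKS} preserve simplicity. Indeed the type of a
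sheaf is constant up to shift along a connected Lagrangian, and it is unchanged
by transverse restriction \cite[Prop.~7.5.6, Cor.~7.5.13]{KS90}; we apply this to
the sheaf on $X\times I$ of Theorem~\ref{thm:GKS}~(ii). So it is enough to show
that $q_*P$ is simple at the point $z\in\Lambda$ over a given $l\in U_i$.

Let $D\subset U_i$ be a small closed ball centered at $l$. By (b) and (d),
$\ssi(q_*(P\otimes\Z_{L\setminus D}))$ lies in $\bigcup_{l'\neq l}\Sigma_{l'}$.
This set does not contain $z\in\Sigma_l$. We may thus replace $q_*P$ by
$q_*(P\otimes\Z_D)$, which is a shift of $K_i\circ q_*\Z_{Z(D)}$. For $(y,t)$
near $(l,0)$, the fiber of $Z(D)$ over $(y,t)$ is $\{l';\ \rho(l',y)^2\leq t\}$.
It is a closed ball for $t\geq0$ and it is empty for $t<0$. Hence
$q_*\Z_{Z(D)}\simeq\Z_{\{t\geq0\}}$ near $(l,0)$, and this sheaf is simple.

\step{ii} Let $d$ be the shift of the simple sheaf $F$. Locally on $\dSS(F)$ we
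choose a Lagrangian subbundle $\mu$ transverse to the vertical bundle $\lambda_0$
and to the tangent bundle $\lambda_1$. By \cite[Prop.~7.5.6]{KS90} the difference
between $d$ and half the inertia index of $(\lambda_0,\lambda_1,\mu)$ is locally
constant. These constants form a cochain whose coboundary is, up to sign, the
\v Cech cocycle defining the Maslov class. So this class vanishes.

The map $U/O\to BO$ is bijective on $\pi_2$, and its composite with the Gauss map
classifies $TL-\pi^*TM$ up to sign. The second obstruction is therefore
$w_2(TL-\pi^*TM)$. The manifold $M$ is compact, since
$H_n(M;\Z/2)\simeq H_n(L;\Z/2)\neq0$. By Wu's formula, a homotopy equivalence of
closed manifolds preserves the Stiefel--Whitney classes \cite[\S11]{MS74}. So
this obstruction vanishes too.
\end{proof}

\end{document}
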